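# Provably Feasible and Near-Optimal Solutions of Binary Quadratic Problems from a Single Pricing Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Column generation treats a constrained binary quadratic problem by calling an annealer repeatedly, with no guarantee of a good feasible binary solution. We prove that one call suffices on its standard random benchmark with $n$ variables and $m\le\alpha n$ constraints, for small $\alpha$ and large $n$. An unconstrained problem with fixed multipliers, followed by a linear-time repair, gives a feasible solution with high probability. Its relative error is at most $5\gamma+O(\alpha\log(1/\alpha))$, where $\gamma$ is that of the annealer. The error is measured from the unconstrained optimum, from which every feasible solution loses $\Omega(\alpha)$. For arbitrary objectives with zero diagonal, we show that the worst-case loss has order exactly $\sqrt{\alpha/\log(1/\alpha)}$.

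***Introduction.*** Quantum annealing (QA) [1] and simulated annealing (SA) [2] are general heuristics for quadratic unconstrained binary optimization (QUBO). Quadratic inequality constraints are difficult for them, because the usual penalty is quartic and needs slack and product variables. Penalty-free and slack-free methods instead update multipliers between repeated annealer calls [3–6].

Hirama and Ohzeki [7] used QA and SA for the pricing problem in the column generation (CG) scheme of Bettiol [8], and measured large speedups over Gurobi on random instances. Their output is a convex combination of binary vectors. The strongest follow-up known to us, by Takabayashi et al. [9], adds rounding and bit flips to obtain a binary vector. It reports that the number of pricing calls grows with $n$ and $m/n$, and that the repair can fail. Neither work proves feasibility or an error bound. Rigorous integrality gaps are known for random *linear* binary programs with $n\ge\mathrm{poly}(m)$ [10, 11].

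In this letter, we replace the whole CG loop by one pricing problem with explicit multipliers and no extra variables. On the benchmark of Refs. 7 and 9, we prove feasibility and near-optimality for up to linearly many constraints. We also treat arbitrary objectives and give lower bounds for both settings. Our results are asymptotic theorems, and we report no experiments.

***Problem setting.*** For an array $M$ and $x\in\{0,1\}^n$, write $M(x)=\sum_{i\le j}M_{ij}x_ix_j$ and $|x|=\sum_ix_i$. The problem is

$$E_*=\min_x Q(x)\quad\text{s.t.}\quad A_k(x)\le1,\quad k=1,\dots,m. \tag{1}$$

The $A_{kij}$ are independent uniform signs. In the *benchmark* [7, 9], the $Q_{ij}$ are further independent uniform signs. A fixed vector with many ones then violates about half of the constraints.

Let $E_0$ be the unconstrained minimum of $Q$. Let $E_{\rm CG}$ be the value of fully converged CG, that is, the least mean of $Q$ over distributions that satisfy the constraints on average. Then

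$$E_0\le E_{\rm CG}\le E_*\le0. \tag{2}$$

We write $y=(A_k(x))_{k\le m}$ for the current constraint values, $\|\cdot\|$ for the Euclidean norm, and $\Lambda=\log(1/\alpha)$. Vector inequalities, positive parts $y_+$ and additions of scalars are coordinatewise. The letters $c,C,\alpha_0$ denote positive absolute constants, with $\alpha_0$ sufficiently small. Throughout, $n$ is large, and "with high probability" (whp) means with probability at least $1-\exp(-n^c)$.

***Single pricing problem.*** We give all constraints the same multiplier, as in a surrogate relaxation [12]. Define

$$Z=\frac1{\sqrt m}\sum_kA_k,\qquad M_\theta=Q\cos\theta+Z\sin\theta .$$

Minimizing $M_\theta$ is the pricing problem of Ref. 7 with $\rho_k=-\tan\theta/\sqrt m$. The point is that a small rotation costs order $\theta^2$ in $Q$ but gains order $\theta$ in $Z$.

Let $\Gamma$ have independent standard Gaussian entries, and put $G_n=\mathbb E\max_x\Gamma(x)$.

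**Lemma 1.** We have $0.15\,n^{3/2}\le G_n\le n^{3/2}$ and $G_{n-r}\ge(1-2r/n)G_n-n$. On the benchmark, for any given $m$ and $\theta$, the following hold whp:

- (a) $\sqrt{Q(x)^2+Z(x)^2}\le G_n+3n^{5/4}$ for all $x$;
- (b) $\min_xM_\theta(x)\le-G_n+2n^{5/4}$;
- (c) $-Q(x)\le|x|\sqrt n$ for all $x$.

*Proof.* The Gaussian maximal inequality gives $G_n\le n\sqrt{(n+1)\log2}\le n^{3/2}$. For the lower bound, set the first $\lfloor n/3\rfloor$ variables to one. Set each other variable to one exactly when its total coupling to those is positive. The mean value is $(\tfrac23(6\pi)^{-1/2}+o(1))n^{3/2}>0.15\,n^{3/2}$.

Next restrict a maximizer of $\Gamma$ to a random set of $n-r$ variables. Every pair survives with the same probability, which is at least $1-2r/n$. The correction from the diagonal is at most $\mathbb E\sum_i|\Gamma_{ii}|\le n$. This gives the bound on $G_{n-r}$.

For (a) and (b) we use the standard universality argument for spin glasses [13]. The function $F(M)=\kappa^{-1}\log\sum_xe^{\kappa M(x)}$ exceeds $\max M$ by an amount between $0$ and $n\log2/\kappa$. Its fourth derivative in one entry is $\kappa^3$ times the fourth cumulant of a Bernoulli variable, so it has modulus at most $\kappa^3/8$.

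The entries of $M_\theta$ are independent and symmetric, with variance one and fourth moment at most three. By Taylor's theorem, replacing one entry by a Gaussian changes $\mathbb EF$ by at most $\kappa^3/32$. Taking $\kappa=n^{-1/4}$ gives

$$|\mathbb E\max M_\theta-G_n|\le n^{5/4}.$$

Talagrand's inequality [14] states that a convex $K$-Lipschitz function of independent signs deviates from its mean by $u$ with probability at most $Ce^{-cu^2/K^2}$. It applies to $\max M_\theta$ with $K=n$. Hence $|\max M_\theta-G_n|\le2n^{5/4}$, except with probability $Ce^{-c\sqrt n}$.

The angle $\theta+\pi$ gives (b). A union bound over the multiples of $2\pi/n$ gives (a), because $1/\cos(\pi/n)=1+O(n^{-2})$.

Part (c) is trivial for $|x|\le2$. For each other $x$, Hoeffding's inequality bounds the failure probability by $e^{-n|x|/(|x|+1)}\le e^{-3n/4}$. A union bound over $2^n$ vectors finishes the proof. ∎

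The rotation leaves small violations, which the next lemma controls. Call $\xi\in\mathbb R^m$ *$\sigma^2$-subgaussian* if $\mathbb Ee^{\lambda\cdot\xi}\le e^{\sigma^2\|\lambda\|^2/2}$ for all $\lambda\ge0$. Its coordinates may be dependent.

**Lemma 2.** For such $\xi$ and $\Delta,L\ge0$, with probability at least $1-e^{-L}$,

$$\|(\xi-\Delta)_+\|^2\le4\sigma^2\left(\sqrt2\,m\,e^{-\Delta^2/(2\sigma^2)}+L\right).$$

*Proof.* Scale to $\sigma=1$. For every real $z$, completing the square gives

$$e^{z_+^2/4}\le1+\frac2{\sqrt\pi}\int_0^\infty e^{(t+\Delta)z-t^2}\,dt .$$

Put $z=\xi_k-\Delta$, multiply over $k$, expand, and apply the hypothesis to each term. This yields

$$\mathbb Ee^{\|(\xi-\Delta)_+\|^2/4}\le\left(1+\sqrt2\,e^{-\Delta^2/2}\right)^m .$$

Now use $1+u\le e^u$ and Markov's inequality. ∎

***Repair procedure.*** We remove the remaining violations with a few reserved variables. Repair by a small set of variables goes back to Refs. 10 and 11, and Ref. 9 weights flips by the violations. Our shrinking stages follow the multiscale algorithms for the binary perceptron [15, 16]. We use a voting rule whose drift can be computed exactly.

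Call variable $i$ *fresh* if $x_i=0$ and no constraint coefficient involving $i$ has been read. Setting it to one adds to $y$ the vector $h$ given by

$$h_k=A_{kii}+\sum_{j:\,x_j=1}A_{kij},$$

where index pairs are unordered. Given the past, all these signs are independent and uniform. Reading them leaves the other fresh variables fresh.

A *stage* has a length $p$, a number $B\le|x|$ of votes, and a fixed weight vector $w\ge0$. Put $\hat w=w/\|w\|$, with $\hat w=0$ if $w=0$. The stage treats $p$ fresh variables in turn:

1. Split the $|x|+1$ indices in $h$ into $B$ groups, with sizes $s_b$ as equal as possible. Write $h=\sum_bh^b$ accordingly.
2. Independently, group $b$ votes "drop" with probability $(1+\sin T_b)/2$, where $T_b=\hat w\cdot h^b/\sqrt{s_b}$.
3. Keep $x_i=0$ if all groups vote "drop". Otherwise set $x_i=1$.

**Lemma 3.** Given the past, each variable is dropped with probability exactly $2^{-B}$. If $|x|=s$ at the start, the stage changes $y$ to

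$$y'\le y-pd\,\hat w+\xi,\qquad d=2^{-B-1}B\sqrt{\lfloor s/B\rfloor},$$

where $\xi$ is $4np$-subgaussian given the history before the stage.

*Proof.* Condition on the past at one step. The $T_b$ are independent and symmetric, so the votes are independent fair coins.

Write $T_b=\sum_{k,j}a_k\varepsilon_{kj}$ with independent signs $\varepsilon_{kj}$ and $a_k=\hat w_k/\sqrt{s_b}\in[0,1]$. Since $\sum_{k,j}a_k^2\le1$,

$$\mathbb E[\varepsilon_{kj}\sin T_b]=\tan a_k\prod_{k',j'}\cos a_{k'}\ge a_k\Big(1-\frac12\sum_{k',j'}a_{k'}^2\Big)\ge\frac{a_k}2 .$$

Using $\mathbb Eh=0$ and the independence of the groups, we obtain

$$\mathbb E[x_ih_k]=-2^{-B}\sum_b\mathbb E[h^b_k\sin T_b]\le-2^{-B-1}\hat w_k\sum_b\sqrt{s_b}\le-d\,\hat w_k .$$

Let $X=x_i\,\lambda\cdot h$, and let $X'$ be an independent copy. By Jensen's inequality and convexity,

$$\mathbb Ee^{X-\mathbb EX}\le\mathbb E\cosh(X-X')\le\mathbb E\cosh2X\le\mathbb E\cosh(2\lambda\cdot h)\le e^{2n\|\lambda\|^2}.$$

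Let $\xi$ be the sum of the conditionally centered increments, and iterate this bound over the $p$ steps. ∎

For a parameter $\ell$, put

$$J=\lfloor\tfrac12\log_2\ell\rfloor,\qquad\ell_j=2^{-j}\ell,\qquad\beta_j=64\,(3/4)^j\sqrt{n\ell}.$$

The procedure Repair$(\ell)$ runs stages $j=0,\dots,J$. Stage $j$ has $p=\lceil\ell_j\rceil$, $B=1$, and weights $w^{(j)}=(y+\beta_j)_+$ computed at its start. In total it uses $r(\ell)=\sum_j\lceil\ell_j\rceil\le3\ell$ fresh variables.

**Lemma 4.** Let $\max(m,n^{3/4})\le\ell\le n$. Suppose that $r(\ell)$ fresh variables are available and that

$$|x|\ge n/16,\qquad\|(y+\beta_0)_+\|\le\ell\sqrt n/16. \tag{3}$$

Then Repair$(\ell)$ ends with $y\le0$ whp.

*Proof.* We show inductively that $\|w^{(j)}\|\le\ell_j\sqrt n/16$. Assume this at stage $j$. Since $d\ge\sqrt n/16$, the drift in Lemma 3 is at least $w^{(j)}$ in every coordinate. Thus

$$y'\le\xi-\beta_j,$$

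where $\xi$ is $\sigma_j^2$-subgaussian with $\sigma_j^2=8n\ell_j$.

Apply Lemma 2 with $\Delta=\beta_j-\beta_{j+1}$ and $L=2^{-16}\ell_j$. Here $\Delta^2/(2\sigma_j^2)=16(9/8)^j\ge16+2j$, and $\sqrt2\,m\,e^{-16-2j}\le L$. Hence

$$\|w^{(j+1)}\|^2\le32n\ell_j\cdot2^{-15}\ell_j=(\ell_{j+1}\sqrt n/16)^2 .$$

Each induction step fails with probability at most $\exp(-2^{-16}\sqrt\ell)$.

In the last stage, $\beta_J^2/(2\sigma_J^2)=256(9/8)^J\ge200\,\ell^{1/12}$. By the Chernoff bound, some coordinate of $\xi$ exceeds $\beta_J$ with probability at most $m\exp(-200\,\ell^{1/12})$. ∎

***Results.*** Our algorithm takes $\alpha\ge m/n$ and a bound $\gamma$ on the relative error of the QUBO solver. Define acute angles $\varphi$ and $\tau$ by

$$\cos\varphi=1-\gamma-40\alpha,\qquad\sin\tau=16\sqrt{\alpha\Lambda}.$$

1. Put $\ell=\alpha n$ and set the last $r(\ell)$ variables to zero. Call the other $n'$ variables the *core*.
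2. Put $\theta=\varphi+\tau$. Give the solver only the core block of $M_\theta$, and let $x$ be its answer.
3. Run Repair$(\ell)$ on the reserved variables, and output the resulting vector $\hat x$.

Apart from the single solver call, this takes $O(mn^2)$ arithmetic operations, which is linear in the input size. The solver may be QA, SA or any other method. We call its answer *$\gamma$-accurate* if $M_\theta(x)\le(1-\gamma)\min M_\theta$, with the minimum taken over the core.

**Theorem 1.** Let $n^{-1/4}\le\alpha\le\alpha_0$, $1\le m\le\alpha n$ and $0\le\gamma\le1/10$. On the benchmark, the following holds whp. If the answer of the solver is $\gamma$-accurate, then $\hat x$ satisfies all constraints and

$$Q(\hat x)\le\big(1-5\gamma-C\alpha\log(1/\alpha)\big)E_0 .$$

By (2), the same bound holds with $E_{\rm CG}$ or $E_*$ in place of $E_0$. The algorithm is therefore asymptotically optimal whenever $m=o(n)$ and $\gamma=o(1)$. Taking $\gamma=0$ also shows that the relative integrality gap of CG is $O(\alpha\Lambda)$.

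*Proof.* We first locate the answer of the solver. Put $H=G_{n'}+3n^{5/4}\ge n^{3/2}/8$ and $v=-(Q(x),Z(x))/H$. Lemma 1 on the core gives $\|v\|\le1$ and

$$v\cdot(\cos\theta,\sin\theta)\ge(1-\gamma)(1-5n^{5/4}/H)\ge\cos\varphi .$$

So $v$ lies in the convex hull of the arc of the unit circle between the angles $\tau$ and $2\varphi+\tau$. Since $2\arccos0.9<\pi/3$, we have $2\varphi+\tau\le\pi/3$ for small $\alpha_0$. Therefore

$$Q(x)\le-H\cos(2\varphi+\tau)\le-\frac H2,\qquad\frac{Z(x)}{\sqrt m}\le-\frac{H\sin\tau}{\sqrt{\alpha n}}\le-2n\sqrt\Lambda. \tag{4}$$

Lemma 1(c) now gives $|x|\ge n/16$.

We next pass from $Z$ to the individual constraints. Condition on the core blocks of $Q$ and $Z$ and on $x$. The solver saw only $M_\theta$. Hence the vectors $(A_{kij})_{k\le m}$ remain independent for different pairs $(i,j)$. For a core pair, this vector is a uniformly random arrangement of signs with average $Z_{ij}/\sqrt m$.

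A random permutation $(a_k)$ of a fixed vector is negatively associated [17]. In particular, $\mathbb E\prod_kf_k(a_k)\le\prod_k\mathbb Ef_k(a_k)$ for nonnegative increasing functions $f_k$. Together with Hoeffding's lemma, this shows that $(A_{kij}-Z_{ij}/\sqrt m)_{k\le m}$ is $1$-subgaussian. At most $n^2/2$ pairs contribute to $y$, so $\xi=y-Z(x)/\sqrt m$ is $n^2/2$-subgaussian.

For small $\alpha_0$ we have $\beta_0=64n\sqrt\alpha\le n\sqrt\Lambda/2$. By (4), $y+\beta_0\le\xi-\frac32n\sqrt\Lambda$. Lemma 2 with $L=\alpha^2n/1024\ge\sqrt n/1024$ gives, whp,

$$\|(y+\beta_0)_+\|^2\le2n^2\left(\sqrt2\,\alpha^3n+\frac{\alpha^2n}{1024}\right)\le\frac{\alpha^2n^3}{256}.$$

Thus (3) holds, and $\hat x$ is feasible whp by Lemma 4.

It remains to bound the objective. The algorithm never reads the entries of $Q$ that involve reserved variables, so these are independent of $\hat x$. Hoeffding's inequality gives $Q(\hat x)\le Q(x)+n^{5/4}$ whp. Using $(a+b)^2\le\frac54a^2+5b^2$ and $\sin^2\varphi\le2(1-\cos\varphi)$, we have

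$$1-\cos(2\varphi+\tau)\le2\left(\sin\varphi+\frac\tau2\right)^2\le5(\gamma+40\alpha)+\frac52\tau^2\le5\gamma+C\alpha\Lambda .$$

Lemma 1 gives $H\ge(1-6\alpha)G_n-n$ and $|E_0|\le G_n+3n^{5/4}$. Also $n^{5/4}\le7\alpha G_n$. Substituting these bounds into (4) proves the theorem. ∎

We now drop all assumptions on the distribution of $Q$ and on the accuracy of the solver. Here the solver is run on $Q$ alone, and its answer is repaired by deleting ones.

**Theorem 2.** Let $Q$ be any real array and let $x^0$ satisfy $Q(x^0)\le0$, both independent of the constraints. Put $s=|x^0|$ and $D=(\sum_iQ_{ii}x_i^0)_+$. Suppose that $s$ is large, $s^{-1/4}\le\alpha\le\alpha_0$ and $m\le\alpha s$. In $O(ms^2)$ operations one can find $\hat x\le x^0$ that is feasible with probability at least $1-\exp(-s^c)$ and satisfies

$$\mathbb E\,Q(\hat x)\le(1-\delta)Q(x^0)+\delta D,\qquad\delta=C\sqrt{\alpha/\log(1/\alpha)} .$$

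The expectation is over the constraints and the random choices of the algorithm. Replacing an infeasible output by the feasible vector $0$ raises it by at most $\exp(-s^c)|E_0|$. The term $D$ vanishes for a zero diagonal. On the benchmark it is at most $n$, whereas $|E_0|$ has order $n^{3/2}$.

*Proof.* Discard the variables outside the support of $x^0$, so that $n=s$, and order the rest uniformly at random. Put $p=\lceil\alpha^{1/4}n\rceil$ and $\ell=200\,\alpha^{5/8}n$. Set the last $p+r(\ell)$ variables to zero. They are fresh, and at least $n/2$ ones remain.

The vector $y$ is $n^2/2$-subgaussian. Lemma 2 with $\Delta=0$ and $L=\alpha n$ gives $\|y_+\|\le3\sqrt\alpha\,n^{3/2}$ whp.

Let $B$ be the largest integer with $2^{-B}\sqrt B\ge12\alpha^{1/4}$. Then $B=O(\log n)$. Maximality gives $B+1\ge c\Lambda$ and $2^{-B}\le C\alpha^{1/4}/\sqrt\Lambda$.

Run one stage of length $p$ with $B$ votes and $w=y_+$. In Lemma 3 we have $d\ge2^{-B-2}\sqrt{Bn}$, so $pd\ge3\sqrt\alpha\,n^{3/2}\ge\|w\|$. Hence $y'\le\xi$, where $\xi$ is $8\alpha^{1/4}n^2$-subgaussian. The same use of Lemma 2 gives $\|y'_+\|\le9\alpha^{5/8}n^{3/2}$ whp. Therefore

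$$\|(y'+\beta_0)_+\|\le\|y'_+\|+\beta_0\sqrt m\le(9+C\alpha^{3/16})\,\alpha^{5/8}n^{3/2}\le\ell\sqrt n/16 .$$

Now run Repair$(\ell)$. By Lemma 4 the result is feasible whp.

All stages are run whether or not these estimates hold. By Lemma 3, the set of dropped positions is then independent of the random order. So each variable survives with probability $p_1=1-\eta$, where

$$\eta=\frac{2^{-B}p+r(\ell)/2}{n}\le C\sqrt{\alpha/\Lambda}.$$

All pairs survive with a common probability $p_2\in[1-2\eta,p_1]$. The claim follows from the identity $\mathbb EQ(\hat x)=p_2Q(x^0)+(p_1-p_2)\sum_iQ_{ii}x_i^0$. ∎

Finally, we show how much of these losses no algorithm can avoid.

**Theorem 3.** Let $m=\alpha n$ with $Cn^{-1/4}\le\alpha\le1/2$. The following hold whp.

- (a) On the benchmark, $E_*\ge(1-c\alpha)E_0$.
- (b) For $Q(x)=-\sum_{i<j}x_ix_j$, we have $E_*\ge\big(1-c\sqrt{\alpha/\log(1/\alpha)}\big)E_0$.

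Thus the loss from $E_0$ in Theorem 1 with $\gamma=0$ is optimal up to a factor $O(\log(1/\alpha))$. The loss in Theorem 2 is optimal up to a constant.

*Proof.* We use a standard empirical-process argument, in the spirit of the small-ball method [18]. Let $\mathcal N$ be a fixed nonempty set of vectors with $|x|\ge s\ge n/8$, and put $W=\mathbb E\max_{x\in\mathcal N}Z(x)$. We claim that

$$W\le\frac{s\sqrt m}{40}\quad\Longrightarrow\quad\mathbb P(\mathcal N\text{ contains a feasible vector})\le e^{-m/50}. \tag{5}$$

Let $\psi(t)=\min\{(t-1)_+,s/2\}$ and $V(x)=\sum_k\psi(A_k(x))$. For $x\in\mathcal N$, the variance of $A_k(x)$ is at least $s^2/2$. The central limit theorem gives $\mathbb P(A_k(x)\ge s/2+1)\ge1/5$, so $\mathbb EV(x)\ge ms/10$. A feasible vector has $V(x)=0$, and so it forces

$$U:=\max_{x\in\mathcal N}\big(\mathbb EV(x)-V(x)\big)\ge ms/10 .$$

The function $\psi$ is $1$-Lipschitz with $\psi(0)=0$. For independent signs $\varepsilon_k$, the symmetrization and contraction inequalities [14] give

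$$\mathbb EU\le2\,\mathbb E\max_{\mathcal N}\sum_k\varepsilon_k\psi(A_k(x))\le2\,\mathbb E\max_{\mathcal N}\sum_k\varepsilon_kA_k(x)=2\sqrt m\,W\le\frac{ms}{20}.$$

Changing one constraint changes $U$ by at most $s/2$. The bounded differences inequality [14] gives $\mathbb P(U\ge\mathbb EU+ms/20)\le e^{-m/50}$, which proves (5).

For (a), condition on $Q$. Put $\eta=10^{-6}\alpha$ and $\mathcal N=\{x:Q(x)\le-(1-\eta)G_n\}$, which we may assume nonempty. Lemma 1(c) allows $s=n/8$. By Markov's inequality, whp over $Q$, Lemma 1(a) also holds whp conditionally on $Q$. Since $|Z(x)|\le\sqrt m\,n^2$ always,

$$W\le\sqrt{(G_n+3n^{5/4})^2-(1-\eta)^2G_n^2}+1\le n^{3/2}\sqrt{2\eta+7n^{-1/4}}+1\le\frac{n\sqrt m}{320},$$

provided $C$ is large. By (5), $E_*>-(1-\eta)G_n$ whp. Lemma 1(b) with $\theta=0$ gives $E_0\le-(1-14n^{-1/4})G_n$, and (a) follows.

For (b), take $\mathcal N=\{x:|x|\ge(1-\delta)n\}$ and $s=n/2$, where $\delta=c\sqrt{\alpha/\Lambda}$. Then $\log|\mathcal N|\le\delta n\log(e/\delta)$. Each difference $Z(x)-Z(\mathbf 1)$ involves at most $\delta n^2$ entries, and $\mathbb EZ(\mathbf 1)=0$. The subgaussian maximal inequality gives

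$$W\le\delta n^{3/2}\sqrt{2\log(e/\delta)}\le n\sqrt m/80$$

for small $c$. By (5), whp every feasible $x$ has $|x|<(1-\delta)n$. Such a vector satisfies $Q(x)\ge(1-\delta)E_0$. ∎

A linear bound on $m$ is also necessary. If $|x|\ge K$, each constraint holds with probability at most $1/2+C/K$. So the expected number of feasible vectors with $|x|\ge K$ is at most $2^n(1/2+C/K)^m$. For $m\ge(1+\epsilon)n$, this tends to zero for some constant $K=K(\epsilon)$. The benchmark then has $E_*\ge-K^2$ with probability tending to one.

***Conclusion.*** On the benchmark of Refs. 7 and 9, one pricing problem and a linear-time repair give a feasible binary solution with a proven error bound. The error vanishes when $m=o(n)$ and the solver is asymptotically accurate. For arbitrary objectives under the same random constraints, the repair attains the optimal order of loss.

These guarantees have limits. We did not optimize the constants, and our $\alpha_0$ is far below the ratio $m/n=0.2$ tested in Ref. 9. We make no claim about wall-clock times at the sizes tested there, and we do not prove that QA or SA reaches a given accuracy $\gamma$. Whether the logarithm in Theorem 1 can be removed remains open.

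**References**

1. T. Kadowaki and H. Nishimori, Phys. Rev. E **58**, 5355 (1998).
2. S. Kirkpatrick, C. D. Gelatt, and M. P. Vecchi, Science **220**, 671 (1983).
3. S. Karimi and P. Ronagh, Quantum Inf. Process. **16**, 185 (2017).
4. K. Yonaga, M. J. Miyama, and M. Ohzeki, arXiv:2012.06119.
5. T. Takabayashi, T. Goto, and M. Ohzeki, arXiv:2411.06901.
6. H. Kanai, M. Yamashita, K. Tanahashi, and S. Tanaka, arXiv:2406.01887.
7. S. Hirama and M. Ohzeki, arXiv:2307.05966.
8. E. Bettiol, Ph.D. thesis, Université Paris 13 (2019).
9. T. Takabayashi, N. Maruyama, T. Yoshihara, R. Haba, and M. Ohzeki, arXiv:2503.24107.
10. M. E. Dyer and A. M. Frieze, Math. Oper. Res. **14**, 162 (1989).
11. S. Borst, D. Dadush, and D. Mikulincer, arXiv:2203.11863.
12. F. Glover, Oper. Res. **16**, 741 (1968).
13. P. Carmona and Y. Hu, Ann. Inst. Henri Poincaré Probab. Stat. **42**, 215 (2006); S. Chatterjee, arXiv:math/0508213.
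14. S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013).
15. J. H. Kim and J. R. Roche, J. Comput. Syst. Sci. **56**, 223 (1998).
16. E. Abbe, S. Li, and A. Sly, arXiv:2111.03084; see also S. Li, T. Schramm, and K. Zhou, arXiv:2408.00796.
17. K. Joag-Dev and F. Proschan, Ann. Stat. **11**, 286 (1983).
18. S. Mendelson, J. ACM **62**, 21 (2015).
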